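\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\C}{\mathbb{C}}
\newcommand{\La}{\mathfrak{a}}
\newcommand{\Lb}{\mathfrak{b}}
\newcommand{\Lc}{\mathfrak{c}}
\newcommand{\Lg}{\mathfrak{g}}
\newcommand{\Lh}{\mathfrak{h}}
\newcommand{\Lm}{\mathfrak{m}}
\newcommand{\Ln}{\mathfrak{n}}
\newcommand{\Lp}{\mathfrak{p}}
\newcommand{\Lq}{\mathfrak{q}}
\newcommand{\Ls}{\mathfrak{s}}
\newcommand{\Lt}{\mathfrak{t}}
\newcommand{\Lz}{\mathfrak{z}}
\newcommand{\Lsl}{\mathfrak{sl}}
\newcommand{\Lsp}{\mathfrak{sp}}
\newcommand{\Lso}{\mathfrak{so}}
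\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\ra}{\rightarrow}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Radicals of disemisimple Lie algebras]{The solvable radical of a sum of two semisimple Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A complex Lie algebra is {\em disemisimple} if it is a vector space sum of two semisimple subalgebras. Burde and Moens proved that its solvable radical is abelian if the Levi subalgebra is simple or has no factor of type $A$, and asked whether the radical is always abelian. We show that it is not, and we determine exactly which Levi subalgebras force an abelian radical. The smallest counterexamples have dimension $32$. We also prove an optimal bound for the derived length of the radical of an arbitrary disemisimple Lie algebra. In particular, the derived length is at most the number of isomorphism classes of simple factors of a Levi subalgebra.
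\end{abstract}

\maketitle

\section{Introduction}

If a Lie algebra is the vector space sum $\Lg=\La+\Lb$ of two subalgebras, one would like to know how far the summands control the structure of $\Lg$. For nilpotent summands in characteristic zero, Goto \cite{GOT} showed that $\Lg$ is solvable. Decompositions of reductive Lie algebras into reductive subalgebras were described by Onishchik \cite{ONI}. Without an assumption on $\Lg$, a sum of two semisimple subalgebras can have a nonzero radical. This happens for $\Lsl_n(\C)\ltimes \C^n$, see Example $4.10$ in \cite{BUG}. \\[0.2cm]
Burde and Moens \cite{BUM} called such sums {\em disemisimple}. They characterized them by the property that the radical is nilpotent and prehomogeneous as a module for a Levi subalgebra $\Ls$. From the classifications of Vinberg \cite{VIN} and of Sato and Kimura \cite{SAK} they deduced that the radical is abelian if $\Ls$ is simple, or if $\Ls$ has no factor of type $A$, see Theorems $3.7$ and $4.3$ in \cite{BUM}. They asked whether this holds for all $\Ls$. Later Burde, Dekimpe and Monadjem \cite{BDM} proved that the radical is zero if the vector space sum is direct, and applied this to post-Lie algebra structures. To our knowledge the question of Burde and Moens has remained open. \\[0.2cm]
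We answer it for every $\Ls$. There exists a disemisimple Lie algebra with Levi subalgebra $\Ls$ and non-abelian radical {\em if and only if} $\Ls$ has an ideal isomorphic to
\begin{gather*}
\Lsl_m\oplus \Lsl_n \quad (n>m\ge 3),\qquad \Lsp_{2m}\oplus \Lsl_n\quad (m\ge 1,\ n\ge 2m+2),\\
\text{or}\qquad \Lso_{10}\oplus \Lsl_n\quad (n\ge 18),
\end{gather*}
see Theorem \ref{main}. The nilpotency class of the radical is unbounded already for two simple factors. Its derived length, however, is always at most
\[
a(\Ls)+\eps(\Ls),
\]
see Theorem \ref{length}. Here $a(\Ls)$ is the number of integers $n\ge 4$ such that $\Ls$ has a factor $\Lsl_n$. We put $\eps(\Ls)=1$ if $\Ls$ has a factor of type $A_1$, $A_2$, $C_{\ell}$ or $D_5$, and $\eps(\Ls)=0$ otherwise. This bound is attained for all values of $a$ and $\eps$. Each of our two theorems contains Theorems $3.7$ and $4.3$ of \cite{BUM} as special cases. \\[0.2cm]
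In section $2$ we collect facts on prehomogeneous modules and put the classification of Sato and Kimura into a form that does not refer to castling. In section $3$ we construct disemisimple Lie algebras with non-abelian radical. In section $4$ we decompose the radical under a factor $\Lsl_n$ of maximal rank and determine which brackets can be nonzero. This allows us to remove the factor and to argue by induction, so that no classification of reducible prehomogeneous modules is needed. In section $5$ we prove the two theorems and show that there are exactly two counterexamples of the smallest possible dimension $32$.

\section{Prehomogeneous modules}

Lie algebras and modules are complex and finite-dimensional, apart from one enveloping algebra in section $3$. The letters $\Ls,\Lt$ denote semisimple Lie algebras, possibly zero, and a {\em factor} is a simple ideal. We identify $\Lsp_2=\Lsl_2$, $\Lso_5=\Lsp_4$ and $\Lso_6=\Lsl_4$. A Levi decomposition is written $\Lg=\Ls\ltimes \Ln$ with $\Ln=\rad(\Lg)$. The derived series starts with $\Ln^{(0)}=\Ln$, and the derived length is the least $k$ with $\Ln^{(k)}=0$. \\[0.2cm]
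An $\Ls$-module $V$ is {\em prehomogeneous} if $\Ls\cdot v=V$ for some $v\in V$. Equivalently, the simply connected group with Lie algebra $\Ls$ has a Zariski-dense orbit in $V$. The words invariant and equivariant refer to this group. The following is contained in Theorems $2.7$ and $3.2$ of \cite{BUM}.

\begin{thm}[Burde, Moens]\label{BM}
Let $\Lg=\Ls\ltimes \Ln$ be a Levi decomposition.
\begin{enumerate}
\item $\Lg$ is disemisimple if and only if $\Ln$ is nilpotent and a prehomogeneous $\Ls$-module.
\item If $\Lg$ is disemisimple and $\Ln$ is non-abelian, then $\Ls$ has a prehomogeneous module $X\oplus Z$ with $Z\subseteq \Lambda^2X$ (type $1$), or $X\oplus Y\oplus Z$ with $Z\subseteq X\otimes Y$ (type $2$). Here $X,Y,Z$ are irreducible and non-trivial.
\end{enumerate}
\end{thm}

A prehomogeneous radical is automatically nilpotent, since it equals $[\Lg,\rad(\Lg)]$. We will often use the next lemma without mention.

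\begin{lem}\label{basic}
Let $V$ be a prehomogeneous $\Ls$-module.
\begin{enumerate}
\item The dimension of $V$ is at most the sum of the dimensions of the factors acting non-trivially on $V$.
\item If $V\ra W$ is a surjective equivariant polynomial map of modules, then $W$ is prehomogeneous. In particular, all submodules of $V$ are prehomogeneous.
\item Every invariant polynomial on $V$ is constant. In particular, no nonzero submodule of $V$ is trivial, or the adjoint module of a factor, or of the form $X\oplus X^*$, or of the form $X\otimes Y$ with $\dim X=\dim Y$.
\end{enumerate}
\end{lem}

\begin{proof}
All claims follow from the existence of a dense orbit and from complete reducibility. The modules excluded in $(3)$ have as an invariant a linear form, the Killing form, the dual pairing and the determinant, respectively.
\end{proof}

Arguments of the following kind are standard in the theory of prehomogeneous vector spaces, compare \cite{SAK,KKTI}.

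\begin{lem}\label{elim}
Let $\Ls=\Lt\oplus \Lsl(E)$ with $\dim E=n\ge 2$, and let $V_0,M,B,U,C$ be $\Lt$-modules.
\begin{enumerate}
\item If $V_0$ is prehomogeneous and $\dim M<n$, then $V_0\oplus (M\otimes E)$ is prehomogeneous.
\item If $V_0\oplus (M\otimes E)\oplus (B\otimes E^*)$ is prehomogeneous and one of $M,B$ has dimension at most $n$, then $V_0\oplus (M\otimes B)$ is a prehomogeneous $\Lt$-module.
\item Let $U$ have a non-degenerate invariant alternating form, and let $\dim U\ge n-1$. Then there is a surjective equivariant polynomial map $U\otimes E\ra \Lambda^2E$. If $n$ is odd, then $(U\otimes E)\oplus E$ is not prehomogeneous.
\item Let $n=2\ell+1$ and $\dim C\in\{1,2\}$. If $(C\otimes \Lambda^2E)\oplus (M\otimes E)$ is prehomogeneous, then $M\otimes S^{\ell}C$ is a prehomogeneous $\Lt$-module.
\end{enumerate}
\end{lem}

\begin{proof}
$(1)$ The group $SL(E)$ acts trivially on $V_0$ and transitively on the injective linear maps $M^*\ra E$. \\[0.1cm]
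$(2)$ The image of the contraction $(M\otimes E)\times (B\otimes E^*)\ra M\otimes B$ consists of the tensors of rank at most $n$. By assumption these are all tensors. \\[0.1cm]
$(3)$ For $x=\sum_i u_i\otimes e_i$ put $w(x)=\sum_{i<j}\langle u_i,u_j\rangle\, e_i\wedge e_j$. Every element of $\Lambda^2E$ equals $e_1\wedge e_2+\cdots +e_{2k-1}\wedge e_{2k}$ in some basis. Here $2k\le \dim U$, because $\dim U$ is even. So $w$ is surjective. If $n=2\ell+1$, then $(x,e)\mapsto w(x)^{\ell}\wedge e\in \Lambda^nE\cong \C$ is a non-constant invariant. \\[0.1cm]
$(4)$ For $w\in C\otimes \Lambda^2E$, form the power $w^{\ell}$ in the algebra $S(C)\otimes \Lambda(E)$. It lies in $S^{\ell}C\otimes \Lambda^{2\ell}E\cong \Hom(E,S^{\ell}C)$. Let $e_0,\ldots,e_{\ell},f_1,\ldots,f_{\ell}$ be a basis of $E$, and let $x,y$ span $C$. For $w=\sum_{i=1}^{\ell}f_i\wedge (xe_{i-1}+ye_i)$ we obtain
\[
w^{\ell}=\pm\, \ell!\, f_1\wedge\cdots\wedge f_{\ell}\wedge \sum_{j=0}^{\ell}x^jy^{\ell-j}\, e_0\wedge\cdots\wedge \widehat{e_j}\wedge\cdots\wedge e_{\ell}.
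\]
This map sends $e_j$ to a nonzero multiple of $x^jy^{\ell-j}$, so it is surjective. Hence the equivariant map $(w,v)\mapsto (\id_M\otimes\, w^{\ell})(v)$ is onto $M\otimes S^{\ell}C$.
\end{proof}

We now turn to irreducible modules. Let $X\otimes \C^p$ be a module for $\Lh\oplus \Lsl_p$, where $\Lh$ is semisimple, $1\le p<\dim X$ and $\Lsl_1=0$. Its {\em castling transform} is the module $X^*\otimes \C^{q}$ for $\Lh\oplus \Lsl_q$, where $q=\dim X-p$. Castling preserves prehomogeneity, and a module is {\em reduced} if it has no castling transform of smaller dimension, see \S $2$ of \cite{SAK}. Here, and in the next two results, a module $W$ is considered only through the image of the Lie algebra in $\End(W)$. In particular, a tensor factor is not distinguished from its dual. Proposition $1$ in \S $6$ of \cite{SAK} yields the following.

\begin{thm}[Sato, Kimura]\label{SK}
Every reduced irreducible prehomogeneous module of a semisimple Lie algebra occurs in the following list.
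\vspace*{0.3cm}
\begin{center}
\begin{tabular}{c|ccc}
 & Lie algebra & module & conditions \\[2pt]
\hline
{\rm (i)} & $\Lh\oplus \Lsl_p$ & $X\otimes \C^p$ & $1\le \dim X<p$ \\[2pt]
{\rm (ii)} & $\Lsl_p\oplus \Lsl_q$ & $\Lambda^2\C^p\otimes \C^q$ & $p\ge 5$ odd, $q\in\{1,2\}$ \\[2pt]
{\rm (iii)} & $\Lsp_{2m}\oplus \Lsl_q$ & $\C^{2m}\otimes \C^q$ & $m\ge 2$, $q<2m$ odd \\[2pt]
{\rm (iv)} & $\Lso_{10}$ & half-spin, of dimension $16$ & $-$
\end{tabular}
\end{center}
\vspace*{0.3cm}
\end{thm}

\begin{defi}
Write an irreducible $\Ls$-module as $W=W_1\otimes\cdots\otimes W_r$, where the $W_i$ are non-trivial irreducible modules for distinct factors $\Ls_i$. We call $W_i$ {\em linear} if $\Ls_i$ acts as the full algebra $\Lsl(W_i)$. The {\em core} of $W$ is the tensor product of the $W_i$ which are not linear. It is $\C$ if there are none.
\end{defi}

\begin{lem}\label{irr}
Let $W$ be an irreducible prehomogeneous module with core $K$ of dimension $\kappa$. Let $N$ be the largest dimension of a linear tensor factor, with $N=1$ if there is none. Then one of the following holds.
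\begin{enumerate}
\item[(a)] $\kappa<N$, and only one linear tensor factor has dimension $N$.
\item[(b)] $W=K\otimes \C^N$, where $K=\Lambda^2\C^p$ with $p\ge 5$ odd, and $N\in\{1,2,\kappa-2,\kappa-1\}$.
\item[(c)] $W=K\otimes \C^N$, where $K$ is the natural module of $\Lsp_{2m}$ with $m\ge 2$, and $N<2m$ is odd.
\item[(d)] $W=K\otimes \C^N$, where $K$ is a half-spin module of $\Lso_{10}$, and $N\in\{1,15\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Pass from $W$ to a reduced module $W'$ by castling transforms which lower the dimension. Each step applies to a module $X\otimes \C^p$ with $p<\dim X<2p$. It lowers the dimension of one linear tensor factor, possibly to $1$, and preserves all other tensor factors up to duality. \\[0.1cm]
Suppose that two linear tensor factors of $W$ have dimension $N\ge 2$. Then no first step is possible. Indeed, for these two tensor factors $\dim X$ is a multiple of $p=N$, and for any other linear one $\dim X\ge N^2\ge 2p$. So $W$ is reduced, but it does not occur in Theorem \ref{SK}. This contradiction proves (a) when $\kappa<N$. \\[0.1cm]
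Now let $\kappa\ge N$. Then $W'$ is not of the form (i), since this would give $\kappa\le \dim X<p\le N$. So $\kappa\ge 4$, and $W'$ has at most one linear tensor factor. If $W$ had more than one, some step would lead from $K\otimes \C^q\otimes \C^p$ to $K\otimes \C^q$ with $q\ge 2$. Then $N\ge p=\kappa q-1>\kappa$, which is false. Hence $W=K\otimes \C^N$ and $W'=K\otimes \C^q$ with $q\in\{N,\kappa-N\}$. The forms (ii), (iii), (iv) give (b), (c), (d).
\end{proof}

\begin{defi}
We call $\Lsp_{2m}$ for $m\ge 1$ and $\Lso_{10}$ the {\em special} simple Lie algebras. Their {\em basic} modules are the natural module of $\Lsp_{2m}$ and the two half-spin modules of $\Lso_{10}$.
\end{defi}

The basic modules are prehomogeneous \cite{VIN,SAK}. The simply connected group of a special Lie algebra has a central involution $\zeta$ which acts as $-1$ on the basic modules.

\section{Disemisimple Lie algebras with non-abelian radical}

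\begin{defi}
Let $d(\Ls)$ be the largest derived length of the radical of a disemisimple Lie algebra with Levi subalgebra $\Ls$.
\end{defi}

This number is finite, because the radical has dimension at most $\dim \Ls$. Clearly $d(\Lt)\le d(\Ls)$ for every ideal $\Lt$ of $\Ls$. The question of Burde and Moens is whether always $d(\Ls)\le 1$. \\[0.2cm]
For a module $M$ of a Lie algebra $\Lt\ltimes \Ln_0$ with radical $\Ln_0$, put
\[
M^{[0]}=M,\qquad M^{[k+1]}=\Ln_0^{(k)}\cdot M^{[k]}.
\]
Viewing $M$ as an abelian Lie algebra, we obtain by induction
\begin{equation}\label{series}
(\Ln_0\ltimes M)^{(k)}=\Ln_0^{(k)}\ltimes M^{[k]}.
\end{equation}

\begin{lem}\label{constr}
Let $\Lg_0=\Lt\ltimes \Ln_0$ be disemisimple, let $M$ be any $\Lg_0$-module, and let $n>\dim M\ge 1$. Then $(\Lg_0\oplus \Lsl_n)\ltimes (M\otimes \C^n)$ is disemisimple, with Levi subalgebra $\Lt\oplus \Lsl_n$ and radical $\Ln_0\ltimes (M\otimes \C^n)$.
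\end{lem}

\begin{proof}
The radical is prehomogeneous by Lemma \ref{elim}$(1)$, so Theorem \ref{BM} applies.
\end{proof}

\begin{ex}\label{ex32}
The block upper triangular $7\times 7$ matrices with traceless diagonal blocks of sizes $(4,2,1)$ form a disemisimple Lie algebra of dimension $32$ with non-abelian radical. The same holds for the sizes $(4,1,2)$.
\end{ex}

Indeed, the lower right $3\times 3$ corner is $\Lg_0=\Lsl_2\ltimes \C^2$, and Lemma \ref{constr} applies with $\dim M=3$ and $n=4$. The Levi subalgebra $\Lsl_2\oplus \Lsl_4$ has dimension $18$, and the radical $\Ln$ has dimension $14$. We have $\dim [\Ln,\Ln]=4$ in the first case and $\dim [\Ln,\Ln]=8$ in the second. \\[0.2cm]
By iteration, the block sizes $(2^k,\ldots,4,2,1)$ give a disemisimple Lie algebra for every $k$. Its radical contains a copy of the strictly upper triangular matrices of size $k+1$. So by Birkhoff's embedding theorem \cite{BIR}, every nilpotent Lie algebra is a subalgebra of the radical of a disemisimple Lie algebra. For a large nilpotency class two factors are enough.

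\begin{ex}
Let $c\ge 2$ and $n>c(c+1)/2$. Then there is a disemisimple Lie algebra with Levi subalgebra $\Lsl_2\oplus \Lsl_n$ whose radical has nilpotency class exactly $c$.
\end{ex}

Here we let $\Lg_0=\Lsl_2\ltimes \C^2$ act on the space $M$ of polynomials of degree less than $c$ in two variables, with $\C^2$ acting by partial derivatives.

\begin{prop}\label{lower}
For every $\Lt$ we have $d(\Lt\oplus \Lsl_n)\ge d(\Lt)+1$ for all sufficiently large $n$.
\end{prop}

\begin{proof}
Let $\Lg_0=\Lt\ltimes \Ln_0$ be disemisimple, with $\Ln_0$ of derived length $d=d(\Lt)$. Choose nonzero $x_k\in \Ln_0^{(k)}$ for $0\le k<d$. The product $u=x_{d-1}\cdots x_0$ in the enveloping algebra $U(\Ln_0)$ is nonzero, since this algebra is a domain. Let $I$ be the augmentation ideal. Since $\Ln_0$ is nilpotent, we have $\bigcap_j I^j=0$, see \cite{BIR}. Choose $j$ with $u\notin I^j$. Then $M=U(\Ln_0)/I^j$ is a finite-dimensional $\Lg_0$-module, on which $\Ln_0$ acts by left multiplication and $\Lt$ by derivations. The class of $u$ is a nonzero element of $M^{[d]}$. The claim follows from Lemma \ref{constr} and \eqref{series}.
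\end{proof}

\begin{prop}\label{pairs}
We have $d(\Ls)\ge 2$ for each Lie algebra $\Ls$ in the following list.
\vspace*{0.3cm}
\begin{center}
\begin{tabular}{c|c}
$\Ls$ & conditions \\[2pt]
\hline
$\Lsl_m\oplus \Lsl_n$ & $n>m\ge 3$ \\[2pt]
$\Lsp_{2m}\oplus \Lsl_n$ & $m\ge 1$, $n\ge 2m+2$ \\[2pt]
$\Lso_{10}\oplus \Lsl_n$ & $n\ge 18$
\end{tabular}
\end{center}
\vspace*{0.3cm}
\end{prop}

\begin{proof}
Let $\Lc$ be the first summand, and let $C$ be its natural module in the first two rows and a half-spin module in the third. Then $\Lc\ltimes C$ is disemisimple. \\[0.2cm]
{\em Case 1:} $n\ge \dim C+2$. Let $\Lc\ltimes C$ act on $M=C\oplus \C$ by $(s,c)\cdot (c',t)=(s\cdot c'+tc,0)$. Then $M^{[1]}\neq 0$, and Lemma \ref{constr} gives a non-abelian radical. \\[0.2cm]
{\em Case 2:} $\Ls=\Lsl(F)\oplus \Lsl(E)$ with $\dim F=m\ge 3$ and $\dim E=m+1$. Let
\[
\Ln=E\oplus \Hom(E,F)\oplus F
\]
be the $2$-step nilpotent Lie algebra whose nonzero brackets are given by $[\phi,x]=\phi(x)$ for $\phi\in \Hom(E,F)$ and $x\in E$. Then $\Ls$ acts on $\Ln$ by derivations. Fix volume forms on $E$ and $F$. Consider the dense set of triples $(x,\phi,y)$ such that $\phi$ is surjective and $\phi(x),y$ are linearly independent. Since $m\ge 3$, we can extend $f_1=\phi(x)$, $f_2=y$ to a basis $f_1,\ldots,f_m$ of volume $1$. Choose preimages $e_1=x,e_2,\ldots,e_m$, and complete them by a vector $e_{m+1}\in \ker(\phi)$ to a basis of volume $1$. In such bases all triples have the same coordinates. So they form one orbit of $SL(F)\times SL(E)$, and $\Ls\ltimes \Ln$ is disemisimple.
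\end{proof}

\section{Factors of type A of maximal rank}

Let $\nu(\Ls)$ be the largest $n$ such that $\Ls$ has a factor $\Lsl_n$, with $\nu(\Ls)=1$ if there is no such factor. Note that $\eps(\Ls)=1$ if and only if $\Ls$ has a special factor or a factor $\Lsl_3$. We begin with small values of $\nu$.

\begin{prop}\label{small}
If $\nu(\Ls)\le 3$, then $d(\Ls)=\eps(\Ls)$.
\end{prop}

\begin{proof}
A non-trivial core has dimension at least $3$. So case (a) of Lemma \ref{irr} leaves only $\C^2$ and $(\C^2)^{\otimes j}\otimes \C^3$. Here $j\ge 3$ is impossible because $3\cdot 2^j>3j+8$, and $j=2$ is impossible because $\C^2\otimes \C^2$ would be a castling transform. Case (b) does not occur. Hence every irreducible prehomogeneous $\Ls$-module is a basic module, or a $3$-dimensional module $F$ of a factor $\Lsl_3$, or a product $U\otimes F$, where $U$ is the basic module of a factor $\Lsp_{2m}$ with $m\ge 1$. This gives $d(\Ls)=0$ if $\eps(\Ls)=0$. Otherwise $d(\Ls)\ge 1$, and it remains to exclude $d(\Ls)\ge 2$. \\[0.2cm]
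So let $X,Y,Z$ be as in Theorem \ref{BM}$(2)$, where we put $Y=X$ for type $1$. Since $Z\subseteq X\otimes Y$, a factor acting non-trivially on one of $X,Y,Z$ does so on at least two of them. It follows that at most one special factor and at most one factor $\Lsl_3$ are involved altogether. \\[0.2cm]
{\em Case 1:} No special factor is involved. Then $X,Y,Z\in\{F,F^*\}$, and $Z\subseteq X\otimes Y$ forces $Z\cong X^*$. This contradicts Lemma \ref{basic}$(3)$. \\[0.2cm]
{\em Case 2:} A special factor is involved. The action of $\zeta$ shows that it acts non-trivially on exactly two of $X,Y,Z$. The third module is then of the form $F$. Since $\Lsl(F)$ also acts non-trivially on one of the other two, the special factor is symplectic. Let $U$ be its basic module. By Lemma \ref{elim}$(3)$ the module $U\otimes F$ cannot occur together with $F$. So each of the other two modules is $U$ or $U\otimes F^*$. For type $1$ this means $X=U\otimes F^*$ and $Z=F$. But
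\[
\Lambda^2X\cong (S^2U\otimes F)\oplus (\Lambda^2U\otimes S^2F^*)
\]
does not contain $F$. For type $2$, Lemma \ref{elim}$(2)$ shows that $U\oplus U\cong U\oplus U^*$ is prehomogeneous, which is again a contradiction.
\end{proof}

\begin{lem}\label{top}
Let $n=\nu(\Ls)\ge 4$, and let $\Lsl(E)$ be a factor with $\dim E=n$ acting non-trivially on an irreducible prehomogeneous module $W$. Then all other factors isomorphic to $\Lsl_n$ act trivially on $W$. Up to replacing $E$ by $E^*$, either $W=C\otimes \Lambda^2E$ with $n\ge 5$ odd and $\dim C\le 2$, or $W=A\otimes E$ and one of the following holds.
\begin{enumerate}
\item[(a)] The core and all linear tensor factors of $A$ have dimension less than $n$.
\item[(b)] $A$ is $\Lambda^2\C^p$ or its dual, with $5\le p<n$.
\item[(c)] $A$ is the basic module of $\Lsp_{2m}$, and $n<2m$ is odd.
\item[(d)] $A$ is a basic module of $\Lso_{10}$, and $n=15$.
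\end{enumerate}
\end{lem}

\begin{proof}
We go through Lemma \ref{irr}. In case (a) all tensor factors but one have dimension less than $N\le n$, so they do not belong to a factor $\Lsl_n$. The remaining one is therefore $E$ or $E^*$. In case (b) either $N\le 2$ and $n=p$, or $N\ge \kappa-2>p$ and $n=N$. In the cases (c) and (d) we have $n=N$.
\end{proof}

The next lemma ensures that the contraction in Lemma \ref{elim}$(2)$ is available for a factor of maximal rank.

\begin{lem}\label{contract}
Let $\Ls=\Lt\oplus \Lsl(E)$ with $\dim E=n=\nu(\Ls)\ge 4$. Let $A,B$ be irreducible $\Lt$-modules such that $(A\otimes E)\oplus (B\otimes E^*)$ is prehomogeneous. Then $\dim A\le n$ or $\dim B\le n$.
\end{lem}

\begin{proof}
Suppose that both dimensions exceed $n$. Put $\alpha=\dim A$, and let $\Lt_A$ be the sum of the factors acting non-trivially on $A$. We claim that $\dim \Lt_A\le \alpha n/2$ in the cases (a), (b), (d) of Lemma \ref{top}. In case (d) this reads $45\le 120$. In case (b) it follows from $\alpha\ge 2p$ and $n>p$. In case (a) the tensor factors of $A$ have dimensions $\alpha_1,\ldots,\alpha_r$ with $2\le \alpha_i\le n-1$, and $r\ge 2$ because $\alpha>n$. With $b=\alpha_2\cdots \alpha_r$ we obtain
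\[
\dim \Lt_A\le \sum_{i=1}^r(\alpha_i^2-1)\le n\sum_{i=1}^r(\alpha_i-1)\le n(\alpha_1+b-2)\le \frac{n\alpha_1b}{2},
\]
where the last step is $(\alpha_1-2)(b-2)\ge 0$. This proves the claim. Hence in these three cases
\begin{equation}\label{excess}
\dim (A\otimes E)\ge \dim \Lt_A+\frac{n(n+1)}{2}.
\end{equation}
In case (c), Lemma \ref{elim}$(3)$ allows us to replace $A\otimes E$ by $\Lambda^2E$ without losing prehomogeneity. This module has dimension $n(n-1)/2$, and $\Lt$ acts trivially on it. The same remarks apply to $B\otimes E^*$. \\[0.1cm]
If both $A$ and $B$ fall under (c), then $\Lambda^2E\oplus \Lambda^2E^*$ is prehomogeneous, contradicting Lemma \ref{basic}$(3)$. Otherwise \eqref{excess} yields a prehomogeneous module whose dimension exceeds by at least $n^2$ the total dimension of the factors of $\Lt$ acting non-trivially on it. Since $\dim \Lsl(E)=n^2-1$, this contradicts Lemma \ref{basic}$(1)$.
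\end{proof}

We can always assume that there is only one factor of type $A$ of maximal rank.

\begin{lem}\label{one}
Let $\Ls=\Lt\oplus \Ls_1\oplus\cdots\oplus \Ls_r$ with $r\ge 1$, all $\Ls_i\cong \Lsl_n$, $n\ge 4$ and $\nu(\Lt)<n$. Then every disemisimple Lie algebra $\Ls\ltimes \Ln$ has a disemisimple subalgebra with Levi subalgebra $\Lt\oplus \Ls_i$ for some $i$, whose radical has the same derived length as $\Ln$. In particular, $d(\Ls)=d(\Lt\oplus \Lsl_n)$.
\end{lem}

\begin{proof}
Let $\Ln_0$ be the centralizer of $\Ls_1\oplus\cdots\oplus \Ls_r$ in $\Ln$, and let $\Lm_i=[\Ls_i,\Ln]$. By Lemma \ref{top}, at most one $\Ls_i$ acts non-trivially on any irreducible submodule of $\Ln$. Hence $\Ln=\Ln_0\oplus \Lm_1\oplus\cdots\oplus \Lm_r$ as a module, and $[\Lm_i,\Lm_j]=0$ for $i\neq j$. Also $[\Ln_0,\Lm_i]\subseteq \Lm_i$. So the subalgebras generated by the $\Lm_i$ are pairwise commuting ideals of $\Ln$. It follows that a Lie monomial vanishes if it has entries from two different $\Lm_i$. The space $\Ln_0+\Lm_i$ is a subalgebra, being the centralizer in $\Ln$ of the $\Ls_j$ with $j\neq i$. We conclude that $\Ln^{(k)}=\sum_i(\Ln_0+\Lm_i)^{(k)}$ for all $k$. Each $(\Lt\oplus \Ls_i)\ltimes (\Ln_0+\Lm_i)$ is disemisimple by Theorem \ref{BM}, and one of them is as required.
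\end{proof}

We come to the main result of this section.

\begin{prop}\label{structure}
Let $\Ls=\Lt\oplus \Lsl(E)$ with $\dim E=n\ge 4$ and $\nu(\Lt)<n$. Let $\Ls\ltimes \Ln$ be disemisimple, and let $\Ln_0$ be the centralizer of $\Lsl(E)$ in $\Ln$. Up to replacing $E$ by $E^*$, there is a module decomposition $\Ln=\Ln_0\oplus \Ln_+\oplus \Ln_-\oplus \Lp$ with
\[
\Ln_+=M_+\otimes E,\qquad \Ln_-=M_-\otimes E^*,\qquad \Lp=P\otimes \Lambda^2E,
\]
where $M_+,M_-,P$ are modules for $\Lt\ltimes \Ln_0$, such that the following holds.
\begin{enumerate}
\item $\Ln_+$ and $\Ln_-$ are abelian, and $\Lz=[\Ln_+,\Ln_-]$ is an abelian ideal of $\Ln_0$ which commutes with $\Ln_+$ and $\Ln_-$.
\item $\Lq=\Ln_0+\Ln_++\Ln_-$ is a subalgebra with $[\Lq,\Lp]=0$.
\item $[\Lp,\Lp]$ is central in $\Ln$. If it is nonzero, then $n=5$, $\dim \Lp=20$, and $\Lt$ has a factor $\Lsl_2$.
\end{enumerate}
\end{prop}

\begin{proof}
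{\em Step 1: The decomposition.} By Lemma \ref{top} the isotypic components of $\Ln$ under $\Lsl(E)$ are $\Ln_0$, $\Ln_+$, $\Ln_-$, $P\otimes \Lambda^2E$ and $P'\otimes \Lambda^2E^*$. The Lie algebra $\Lt\ltimes \Ln_0$ commutes with $\Lsl(E)$, so it acts on the multiplicity spaces. We have $P=P'=0$ unless $n=2\ell+1\ge 5$, and the irreducible $\Lt$-summands of $P$ and $P'$ have dimension at most $2$. \\[0.1cm]
Suppose that $\dim P+\dim P'\ge 3$. Then we can select such summands of total dimension $3$, or two summands of dimension $2$. Lemma \ref{basic}$(1)$ gives $3\binom{n}{2}\le n^2+2$ or $4\binom{n}{2}\le n^2+5$. Both are false for $n\ge 5$. So $\dim P+\dim P'\le 2$. Since $\Ln$ does not contain $\Lambda^2E\oplus \Lambda^2E^*$, we may assume that $P'=0$. \\[0.1cm]
Write $L(\lambda)$ for the irreducible $\Lsl(E)$-module of highest weight $\lambda$, with $E=L(\om_1)$. We have $E\otimes E=\Lambda^2E\oplus S^2E$ and $E\otimes E^*=\C\oplus \Lsl(E)$, and for $n\ge 5$
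\begin{align*}
E\otimes \Lambda^2E & \cong \Lambda^3E\oplus L(\om_1+\om_2),\\
E^*\otimes \Lambda^2E & \cong E\oplus L(\om_2+\om_{n-1}),\\
\Lambda^2E\otimes \Lambda^2E & \cong \Lambda^4E\oplus L(2\om_2)\oplus L(\om_1+\om_3).
\end{align*}
Comparing with the constituents of $\Ln$, we obtain $[\Ln_-,\Ln_-]=[\Ln_+,\Lp]=0$ and
\[
[\Ln_+,\Ln_-]\subseteq \Ln_0,\quad [\Ln_+,\Ln_+]\subseteq \Lp,\quad [\Ln_-,\Lp]\subseteq \Ln_+,\quad [\Lp,\Lp]\subseteq \Ln_-,
\]
where $[\Lp,\Lp]=0$ unless $n=5$. The action $\Ln_0\ra \End(P)$ is a map of $\Lt$-modules, and $\End(P)$ is a sum of trivial and adjoint modules. These do not occur in $\Ln_0$. Hence $[\Ln_0,\Lp]=0$. \\[0.2cm]
{\em Step 2: $[\Ln_+,\Ln_+]=0$.} By Schur's lemma we have $[m\otimes e,m'\otimes e']=\sigma(m,m')\otimes (e\wedge e')$ for a symmetric equivariant bilinear map $\sigma\colon M_+\times M_+\ra P$. Suppose that $\sigma\neq 0$. Projecting to a suitable irreducible summand $C$ of $P$, we obtain a nonzero symmetric map $\tau\colon M_+\times M_+\ra C$. By Lemma \ref{elim}$(4)$ the module $M_+\otimes S^{\ell}C$ is prehomogeneous. The bilinear map $(m\otimes f,m'\otimes f')\mapsto \tau(m,m')ff'$ defines an equivariant quadratic map
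\[
Q\colon M_+\otimes S^{\ell}C\ra S^{2\ell+1}C.
\]
Choose $m$ with $x=\tau(m,m)\neq 0$. If $\dim C=1$, then $Q$ is a non-constant invariant. If $\dim C=2$, let $f$ be a product of $\ell$ linear forms which are proportional neither to each other nor to $x$. The binary form $Q(m\otimes f)=xf^2$ has degree $2\ell+1\ge 5$, and its roots have multiplicity at most $2$. By Hilbert's criterion \cite{HIL}, all homogeneous $SL_2$-invariants of positive degree vanish on a nonzero binary form of degree $k$ only if it has a root of multiplicity greater than $k/2$. So some such invariant $h$ satisfies $h(xf^2)\neq 0$, and $h\circ Q$ is a non-constant invariant. In both cases we have a contradiction. \\[0.2cm]
{\em Step 3: $[\Ln_-,\Lp]=0$.} Otherwise there are irreducible $\Lt$-submodules $A\subseteq M_+$, $B\subseteq M_-$ and $C\subseteq P$ such that $A$ embeds into $B\otimes C$. By Lemmas \ref{contract} and \ref{elim}$(2)$, the module $A\otimes B$ is prehomogeneous. So $\dim A\neq \dim B$, and $C$ must be the natural module of a factor $\Lsl_2$. Then
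\[
A\cong S^iC\otimes X,\qquad B\cong S^jC\otimes X,\qquad |i-j|=1,
\]
for an irreducible module $X$ of the remaining factors. Hence $A\otimes B$ contains $C\otimes X\otimes X$. Its elements are pencils of square matrices of size $\dim X$. If $\dim X\ge 2$, the discriminant of the determinant of the pencil is a non-constant invariant. So $X$ is trivial. By Lemma \ref{elim}$(4)$, the module $S^iC\otimes S^{\ell}C$ is now prehomogeneous. But it contains $S^{i+\ell}C$ with $i+\ell\ge 2$, on which the discriminant is a non-constant invariant. This contradiction completes the proof of $(2)$. \\[0.2cm]
{\em Step 4: The remaining claims.} We have $[m\otimes e,b\otimes f]=f(e)\beta(m,b)$ for a bilinear map $\beta\colon M_+\times M_-\ra \Ln_0$ whose values span $\Lz$. Given $m'\otimes e'\in \Ln_+$, choose $e\in E$ and $f\in E^*$ with $f(e)=1$ and $f(e')=0$. Then $m'\otimes e'$ commutes with $m\otimes e$ and with $b\otimes f$, hence with their bracket $\beta(m,b)$. So $[\Lz,\Ln_+]=0$, and likewise $[\Lz,\Ln_-]=0$. The Jacobi identity gives $[\Lz,\Lz]=0$ and $[\Ln_0,\Lz]\subseteq \Lz$. This proves $(1)$. \\[0.1cm]
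The space $[\Lp,\Lp]$ commutes with $\Lq$ by $(2)$ and the Jacobi identity, and with $\Lp$ because it lies in $\Ln_-$. Suppose that it is nonzero. Then $n=5$. Since the wedge product $\Lambda^2E\times \Lambda^2E\ra \Lambda^4E\cong E^*$ is symmetric, $[\Lp,\Lp]$ is a quotient of $\Lambda^2P\otimes E^*$. Hence $\dim P=2$ and $[\Lp,\Lp]\cong E^*$. The module $\Lp\oplus [\Lp,\Lp]$ has dimension $25>\dim \Lsl_5$, so $\Lt$ acts non-trivially on $P$. This proves $(3)$.
\end{proof}

\section{The derived length of the solvable radical}

We first prove the counterpart of Proposition \ref{lower}.

\begin{prop}\label{upper}
Let $n\ge 4$ and $\nu(\Lt)<n$. Then $d(\Lt\oplus \Lsl_n)\le d(\Lt)+1$.
\end{prop}

\begin{proof}
Put $d=d(\Lt)$, and let $\Ln$ be as in Proposition \ref{structure}. The Lie algebra $\Lt\ltimes \Ln_0$ is disemisimple, so $\Ln_0^{(d)}=0$. We claim that $M_+^{[d]}=0$ or $M_-^{[d]}=0$. \\[0.1cm]
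We may assume that $M_+$ and $M_-$ are nonzero. By Lemma \ref{contract}, one of them has an irreducible $\Lt$-submodule $B$ with $\dim B\le n$. The two cases are symmetric, so let $B\subseteq M_-$. By Lemma \ref{elim}$(2)$, the $\Lt$-module $\Ln_0\oplus (M_+\otimes B)$ is prehomogeneous. Make $B$ into a module for $\Lt\ltimes \Ln_0$ by letting $\Ln_0$ act trivially. Then
\[
(\Lt\ltimes \Ln_0)\ltimes (M_+\otimes B)
\]
is a disemisimple Lie algebra with Levi subalgebra $\Lt$. Its radical has derived length at most $d$. So \eqref{series} gives $M_+^{[d]}\otimes B=0$, and the claim follows. \\[0.1cm]
Part $(1)$ of Proposition \ref{structure} yields, by induction on $k$,
\[
\Lq^{(k)}\subseteq \Ln_0^{(k)}+\Lz+(M_+^{[k]}\otimes E)+(M_-^{[k]}\otimes E^*).
\]
Hence $\Lq^{(d)}$ lies in one of the abelian subalgebras $\Lz+\Ln_+$ and $\Lz+\Ln_-$, so that $\Lq^{(d+1)}=0$. By parts $(2)$ and $(3)$ we have $\Ln^{(1)}=\Lq^{(1)}+[\Lp,\Lp]$, and $\Ln^{(k)}=\Lq^{(k)}$ for $k\ge 2$. If $d=0$, then $\Lt$ has no factor $\Lsl_2$, and so $[\Lp,\Lp]=0$. In every case $\Ln^{(d+1)}=0$.
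\end{proof}

Recall that $a(\Ls)$ is the number of integers $n\ge 4$ such that $\Ls$ has a factor $\Lsl_n$.

\begin{thm}\label{length}
Let $\Lg$ be a disemisimple Lie algebra with Levi subalgebra $\Ls$. Then the derived length of $\rad(\Lg)$ is at most $a(\Ls)+\eps(\Ls)$. This bound is optimal: for every $\Lt$ with $a(\Lt)=0$ and every $a\ge 0$ there are integers $4\le n_1<\cdots <n_a$ such that
\[
d(\Lt\oplus \Lsl_{n_1}\oplus\cdots\oplus \Lsl_{n_a})=a+\eps(\Lt).
\]
\end{thm}

\begin{proof}
We use induction on $a(\Ls)$. The case $a(\Ls)=0$ is Proposition \ref{small}. Otherwise $n=\nu(\Ls)\ge 4$. Let $\Ls'$ be the sum of the factors not isomorphic to $\Lsl_n$. Then $a(\Ls')=a(\Ls)-1$ and $\eps(\Ls')=\eps(\Ls)$. Lemma \ref{one} and Proposition \ref{upper} give
\[
d(\Ls)=d(\Ls'\oplus \Lsl_n)\le d(\Ls')+1\le a(\Ls)+\eps(\Ls).
\]
For the second claim, start from $d(\Lt)=\eps(\Lt)$ and apply Proposition \ref{lower} $a$ times.
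\end{proof}

\begin{cor}
If the factors of a Levi subalgebra of a disemisimple Lie algebra fall into $k$ isomorphism classes, then the radical has derived length at most $k$. For every $k$ this value is attained.
\end{cor}

\begin{proof}
We have $a(\Ls)+\eps(\Ls)\le k$. For equality take $\Lt=0$ and $a=k$ in Theorem \ref{length}.
\end{proof}

We can now answer the question of Burde and Moens for each Levi subalgebra.

\begin{thm}\label{main}
Let $\Ls$ be a semisimple Lie algebra. Then every disemisimple Lie algebra with Levi subalgebra $\Ls$ has an abelian radical if and only if $\Ls$ has no ideal isomorphic to $\Lsl_m\oplus \Lsl_n$ with $n>m\ge 3$, to $\Lsp_{2m}\oplus \Lsl_n$ with $m\ge 1$ and $n\ge 2m+2$, or to $\Lso_{10}\oplus \Lsl_n$ with $n\ge 18$.
\end{thm}

\begin{proof}
If $\Ls$ has such an ideal, then $d(\Ls)\ge 2$ by Proposition \ref{pairs}. Suppose that it has none. By Proposition \ref{small} we may assume that $n=\nu(\Ls)\ge 4$. Since $\Lsl_2=\Lsp_2$, all factors of type $A$ are then isomorphic to $\Lsl_n$. By Lemma \ref{one} we may assume that $\Ls=\Lt\oplus \Lsl(E)$, where $\Lt$ has no factor of type $A$. \\[0.1cm]
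Let $\Ls\ltimes \Ln$ be disemisimple, and use the notation of Proposition \ref{structure}. Then $[\Lp,\Lp]=0$, and $\Ln_0$ is abelian by Proposition \ref{small}. By Lemma \ref{irr}, every irreducible submodule $C$ of $\Ln_0$ is a basic module of a special factor $\Lc$ of $\Lt$. Our assumption on $\Ls$ gives
\begin{equation}\label{bound}
n\le \dim C+1.
\end{equation}
If $\Ln$ is non-abelian, we are in one of the following cases. \\[0.2cm]
{\em Case 1:} $[\Ln_+,\Ln_-]\neq 0$. Then some such $C$ embeds into $A\otimes B$ for irreducible $\Lt$-submodules $A\subseteq M_+$ and $B\subseteq M_-$. By Lemmas \ref{contract} and \ref{elim}$(2)$ the module $C\oplus (A\otimes B)$ is prehomogeneous, and hence so is $C\oplus C$. Then $C\otimes \C^2$ is prehomogeneous for $\Lc\oplus \Lsl_2$. This contradicts Lemma \ref{irr}. \\[0.2cm]
{\em Case 2:} $\Ln_0$ acts non-trivially on $M_+$ or on $M_-$. The argument is the same for both, so consider $M_+$. There are irreducible $\Lt$-submodules $C\subseteq \Ln_0$ and $A,A'\subseteq M_+$ such that $A'$ embeds into $C\otimes A$. The involution $\zeta$ belonging to $\Lc$ acts on $A$ and $A'$ with opposite signs. So in some order they are $D\otimes X$ and $D'\otimes X$, where $D,D'$ are irreducible $\Lc$-modules on which $\zeta$ acts as $-1$ and $1$, respectively, and $X$ is an irreducible module for the other factors of $\Lt$. \\[0.1cm]
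Since $\Lt$ has no factor of type $A$, Lemma \ref{top} shows that each of $A,A'$ is basic or has dimension at most $n-1\le \dim C$. The only irreducible $\Lc$-modules of dimension at most $\dim C$ are the trivial module, the basic modules and, for $\Lc=\Lso_{10}$, the natural module $\C^{10}$. It follows that $D$ is basic, that $X$ is trivial, and that $D'$ is trivial or the natural module of $\Lso_{10}$. Thus the submodule
\[
V=C\oplus \big((D\oplus D')\otimes E\big)
\]
of $\Ln$ is prehomogeneous for $\Lc\oplus \Lsl(E)$. \\[0.1cm]
Let $\Lc=\Lsp_{2m}$. Lemma \ref{top} for $D\otimes E$ and \eqref{bound} show that $n$ is odd and $n\le 2m+1$. Since $V$ contains $(D\otimes E)\oplus E$, this contradicts Lemma \ref{elim}$(3)$. \\[0.1cm]
Let $\Lc=\Lso_{10}$. In the same way we obtain $n\in\{15,17\}$. Put $k=\dim (D\oplus D')$, so that $k\in\{17,26\}$. Lemma \ref{basic}$(1)$ gives $16+kn\le n^2+44$, which leaves only $k=n=17$. But then the determinant is a non-constant invariant of $(D\oplus D')\otimes E$. This contradiction shows that $\Ln$ is abelian.
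\end{proof}

In particular, $d(\Ls)$ is now known whenever $a(\Ls)+\eps(\Ls)\le 2$. We do not determine its exact value for every individual $\Ls$. We finish with the smallest counterexamples.

\begin{prop}
A disemisimple Lie algebra with non-abelian radical has dimension at least $32$. In dimension $32$ it is isomorphic to exactly one of the two Lie algebras of Example \ref{ex32}.
\end{prop}

\begin{proof}
Let $\Lg=\Ls\ltimes \Ln$ be such a Lie algebra of minimal dimension. Then $\dim \Lg\le 32$. By Theorem \ref{main} we have $n=\nu(\Ls)\ge 4$ and $\dim \Ls\ge 18$, with equality only for $\Lsl_2\oplus \Lsl_4$. So $\dim \Ln\le 14$. By minimality and Lemma \ref{one} we can apply Proposition \ref{structure}, and $\Ln_0$ is abelian. Since $\dim \Ln<20$, we also have $[\Lp,\Lp]=0$. \\[0.1cm]
Hence one of the $\Lt$-module maps $M_+\otimes M_-\ra \Ln_0$ and $\Ln_0\ra \End(M_{\pm})$ is nonzero. As $\Ln_0$ has no trivial summand, $\dim \Ln_0\ge 2$ and the $\Lt$-module $M=M_+\oplus M_-$ is non-trivial. It is also reducible: either both $M_+$ and $M_-$ are nonzero, or $\Ln_0\cdot M$ is a nonzero submodule, which is proper because $\Ln$ is nilpotent. So $\dim M\ge 3$ and $\dim \Ln\ge 2+3n\ge 14$. Equality must hold throughout. This means that $\dim \Lg=32$ and
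\[
\Ls=\Lsl_2\oplus \Lsl_4,\qquad \Ln_0=\C^2,\qquad M\cong \C^2\oplus \C,\qquad \Lp=0.
\]
If $M_+$ and $M_-$ were both nonzero, then $\C^2\oplus \C^2$ would be prehomogeneous for $\Lsl_2$ by Lemma \ref{elim}$(2)$. So we may assume that $M=M_+$. The action of $\Ln_0$ on $M$ is given by equivariant maps $\Ln_0\otimes \C\ra \C^2$ and $\Ln_0\otimes \C^2\ra \C$, each of which is unique up to a scalar. Since $0\neq \Ln_0\cdot M\neq M$, exactly one of the two scalars is nonzero, and it can be normalized to $1$. This leaves at most two Lie algebras. The two in Example \ref{ex32} are distinguished by $\dim [\Ln,\Ln]$, so they are all.
\end{proof}

\end{document}
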